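\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\def\q{{\mathfrak q}}
\def\n{{\mathfrak n}}

\begin{document}

\title{Products of linear forms and reduction number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be an infinite field of any characteristic, $R=k[x_1,\ldots,x_n]$, and $A=R/I$ for a proper homogeneous ideal $I$. If an ideal $\q$ of $A$ is generated by $s$ linear forms and $\q_{r+1}=A_{r+1}$ for some $r$, one calls $\q$ an {\it $s$-reduction} and writes $r_\q(A)$ for the least such $r$. These ideals exist when $s\ge\dim A$, and the smallest value of $r_\q(A)$ among them is the {\it $s$-reduction number} $r_s(A)$.

Eakin and Sathaye [EaS] proved that $s$ generic linear forms generate an ideal containing $A_t$ as soon as $\dim_kA_t<\binom{s+t}{t}$. Hoa and Trung [HT] gave a new proof of this theorem and showed that it is exact for lex-segment ideals. Their main result can be stated as
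$$r_s(R/I)\ \le\ \min\Big\{t\ \Big|\ \dim_k(R/I)_t<\binom{s+t}{t}\Big\}-1\ =\ r_s(R/I^{lex}) \eqno(*)$$
for all $s\ge\dim R/I$, where $I^{lex}$ is the lex-segment ideal with the Hilbert function of $I$. This answered a question of Conca [C], who had compared the two outer terms for $s=\dim R/I$ in characteristic zero.

The difficulty in $(*)$ lies in Eakin-Sathaye's theorem, of which several proofs are known. The original one adjoins infinitely many indeterminates and lets a permutation group act on them. O'Carroll [O1], [O2] removed this device. His method, also followed in [GRV], is a double induction on $s$ and $t$ which passes to $A/yA$ or to $A/(0:y)$, according to the size of the spaces $yA_{t-1}$. Hoa and Trung count monomials outside a Borel-fixed ideal, and then use that the reverse lexicographic generic initial ideal is Borel-fixed and has the same $s$-reduction number as $I$. Caviglia [Ca1] (see also [HS, Section 8.6], [Ca2]) found a short deduction from Green's hyperplane restriction theorem [G]. There the work is done by Green's theorem, which is proved by a double induction with Macaulay representations of integers.

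The purpose of this note is to give a direct proof by linear algebra (Theorem \ref{EaS}). We read $\binom{s+t}{t}$ as the number of squarefree products of degree $t$ in $s+t$ linear forms. If no ideal generated by $s$ linear forms contains $A_t$, these products are linearly independent for a generic choice of the forms, because dividing out $s$ of the forms kills all of the products but one. No induction, initial ideal or binomial identity is needed. The equality in $(*)$ then follows from the definition of a lex-segment ideal (Theorem \ref{Lex} and Corollary \ref{Conca}). Although Borel-fixed ideals play no part in this proof, we also recover the Borel-fixed version of the bound (Corollary \ref{Borel}), and we prove the monomial count of [HT] by listing the monomials (Theorem \ref{count}).

The statements are thus known, and only the proofs are offered as new. The products we use are familiar in polynomial rings. They are the Lagrange polynomials of Chung and Yao [CY] and the generators of the ideal of a star configuration (see e.g.\ [CGV, Section 2]), and one separates them by evaluating at intersection points of the hyperplanes. The same test for independence occurs in Lov\'asz's proof of Bollob\'as's theorem on pairs of sets [L], and the symmetry among generic linear forms is already used in [EaS] and [G]. What we add is that the products can be separated in an arbitrary algebra $A$, where there may be no points at which to evaluate. We are not aware of an earlier proof of Eakin-Sathaye's theorem along these lines.

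In what follows, for $y_1,\ldots,y_s\in R_1$ we write $(y_1,\ldots,y_s)_t$ for the subspace $y_1A_{t-1}+\cdots+y_sA_{t-1}$ of $A_t$.

\section{Eakin-Sathaye's theorem}

We use two standard facts about the Zariski topology of $k^N$.
\begin{itemize}
\item[(a)] If finitely many vectors depend polynomially on a point of $k^N$, then the points at which their span has dimension at least $c$ form an open set. Indeed, the condition is that some $c\times c$ minor does not vanish.
\item[(b)] Finitely many non-empty open sets have a common point. Indeed, over an infinite field a product of non-zero polynomials does not vanish everywhere.
\end{itemize}

\begin{Theorem}\label{EaS} {\rm ([EaS, Theorem 1], [HT, Theorem 2.1])}
Let $s\ge0$ and $t\ge1$ be integers with
$$\dim_kA_t<\binom{s+t}{t}.$$
Then the $s$-tuples of linear forms with $(y_1,\ldots,y_s)_t=A_t$ form a non-empty open subset of $R_1^s$. In other words, $s$ generic linear forms generate an $s$-reduction $\q$ of $A$ with $r_\q(A)\le t-1$.
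\end{Theorem}

\begin{proof}
The set is open by (a). Suppose that it is empty. Then the largest possible value $m$ of $\dim_k(y_1,\ldots,y_s)_t$ is less than $\dim_kA_t$.

For $z=(z_1,\ldots,z_{s+t})\in R_1^{s+t}$ and an $s$-element subset $S$ of $\{1,\ldots,s+t\}$ put
$$W_S=\sum_{i\in S}z_iA_{t-1}\subseteq A_t,\qquad f_S=\prod_{i\notin S}z_i\in A_t.$$
By (a), the set
$$U_S=\{z\mid \dim_k(W_S+kf_S)\ge m+1\}$$
is open. To find a point in it, first choose the $z_i$ with $i\in S$ so that $\dim_kW_S=m$. Some monomial of degree $t$ lies outside $W_S$, and we take its $t$ linear factors as the $z_i$ with $i\notin S$.

By (b) we may now fix a point $z$ lying in every $U_S$. Since $\dim_kW_S\le m$, we have $f_S\notin W_S$ for every $S$. On the other hand, $f_T\in W_S$ for every $s$-element subset $T\ne S$, because $f_T$ has a factor $z_i$ with $i\in S\setminus T$. So no $f_S$ is a linear combination of the others. This gives $\binom{s+t}{t}$ linearly independent elements of $A_t$, a contradiction.
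\end{proof}

The hypothesis cannot be weakened for any $s$ and $t$.

\begin{Example}
Let $A=k[x_1,\ldots,x_{s+1}]$. Then $\dim_kA_t=\binom{s+t}{t}$, and $A$ has no $s$-reduction. For generic $z$, the space $W_S$ consists of the forms of degree $t$ vanishing at the point of $\mathbb P^s$ cut out by the $z_i$ with $i\in S$. The $f_S$ are, up to scalars, the Lagrange basis of [CY] for these points.
\end{Example}

\begin{Remark}
The local form of the theorem follows in the usual way. Let $J$ be an ideal of a Noetherian local ring with maximal ideal $\n$ and residue field $k$, and suppose that $J^t$ has fewer than $\binom{s+t}{t}$ generators. Theorem \ref{EaS} for $A=\bigoplus_iJ^i/\n J^i$ and Nakayama's lemma give $y_1,\ldots,y_s\in J$ with $J^t=(y_1,\ldots,y_s)J^{t-1}$.

The proof also allows all the linear forms to be taken from the image of a polynomial map $k^N\to A_1$, provided that this image spans $A_1$. One defines $m$ with such forms only, applies (a) and (b) to their parameters, and replaces the monomials by products of $t$ such forms, which again span $A_t$. If $J=J_1\cdots J_h$, we may use the multiplication map $\prod_jJ_j/\n J_j\to J/\n J$. This yields O'Carroll's refinement [O2] that each $y_i$ can be chosen as a product $a_1\cdots a_h$ with $a_j\in J_j$. Refinements of this kind are derived in [Ca2] from a strengthening of Green's theorem.
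\end{Remark}

\section{Lex-segment and Borel-fixed ideals}

Order the monomials of each degree lexicographically, with $x_1>\cdots>x_n$. A monomial ideal is a {\it lex-segment} ideal if, together with any monomial, it contains all larger monomials of the same degree. For these ideals the converse of Theorem \ref{EaS} holds.

\begin{Theorem}\label{Lex} {\rm [HT, Theorem 2.4]}
If $L$ is a proper lex-segment ideal and $s\ge\dim R/L$, then
$$r_s(R/L)=\min\Big\{t\ \Big|\ \dim_k(R/L)_t<\binom{s+t}{t}\Big\}-1.$$
\end{Theorem}

\begin{proof}
The inequality in braces fails for $t=0$. So it suffices to show that, for $t\ge1$, it is equivalent to $r_s(R/L)\le t-1$. One implication is Theorem \ref{EaS}.

For the other, suppose that $\dim_k(R/L)_t\ge\binom{s+t}{t}$. Then $n\ge s+1$, and the $\binom{s+t}{t}$ smallest monomials of degree $t$ lie outside $L$. These are exactly the monomials of degree $t$ in $x_{n-s},\ldots,x_n$. Hence $L_t\subseteq(x_1,\ldots,x_{n-s-1})$. For any linear forms $y_1,\ldots,y_s$, the space $L_t+\sum_iy_iR_{t-1}$ therefore lies in an ideal generated by $n-1$ linear forms. Such an ideal does not contain $R_t$, since its quotient is a polynomial ring in at least one variable. Thus $r_s(R/L)>t-1$.
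\end{proof}

We can now complete the proof of $(*)$. Macaulay's theorem that $I^{lex}$ exists is needed only to state the result.

\begin{Corollary}\label{Conca} {\rm [HT, Corollary 2.5]}
For every proper homogeneous ideal $I$ and every $s\ge\dim R/I$ we have
$$r_s(R/I)\le r_s(R/I^{lex}).$$
\end{Corollary}

\begin{proof}
The two rings have the same Hilbert function, hence the same dimension. For $t=r_s(R/I^{lex})+1$, Theorem \ref{Lex} gives $\dim_k(R/I)_t<\binom{s+t}{t}$. So $r_s(R/I)\le t-1$ by Theorem \ref{EaS}.
\end{proof}

We turn to the results on Borel-fixed ideals which lead to $(*)$ in [HT]. An ideal is {\it Borel-fixed} if it is preserved by every graded automorphism $g$ of $R$ with $g(x_i)\in kx_1+\cdots+kx_i$ for all $i$. For such an ideal the last $s$ variables can replace the generic forms. The change of coordinates used below is taken from the proof of [HT, Theorem 1.2].

\begin{Corollary}\label{Borel} {\rm [HT, Theorem 1.2(ii) and Corollary 1.9]}
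Suppose that $I$ is Borel-fixed and $0\le s\le n$. Put $\q=(x_{n-s+1},\ldots,x_n)A$.\par
{\rm (i)} If $s\ge\dim A$, then $\q$ is an $s$-reduction with $r_\q(A)=r_s(A)$.\par
{\rm (ii)} If $\dim_kA_t<\binom{s+t}{t}$, then $\q$ is an $s$-reduction with $r_\q(A)\le t-1$.
\end{Corollary}

\begin{proof}
In view of Theorem \ref{EaS}, both parts follow if we show that $\q_t=A_t$ whenever $(y_1,\ldots,y_s)_t=A_t$ for some linear forms $y_i$. By (a) and (b), we may assume that the coefficients of the last $s$ variables in the $y_i$ form an invertible matrix. After row operations, $y_i-x_{n-s+i}$ involves only $x_1,\ldots,x_{n-s}$. The automorphism of $R$ which fixes these variables and sends $x_{n-s+i}$ to $y_i$ preserves $I$. It induces an automorphism of $A$ taking $\q_t$ to $(y_1,\ldots,y_s)_t=A_t$.
\end{proof}

Hoa and Trung obtain (ii) from a count of monomials, which they prove by induction on three parameters. For a monomial $u$, let $P(u)$ be the set of monomials which are sent to $u$ by some {\it Borel specialization}, that is, by a substitution $x_i\mapsto x_{j_i}$ with $j_i\le i$ for all $i$. Their estimate was not needed above, but it also has a direct proof.

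\begin{Theorem}\label{count} {\rm [HT, Theorem 1.7]}
Let $u=x_{i_1}^{a_1}\cdots x_{i_h}^{a_h}$ with $i_1<\cdots<i_h$ and all $a_j>0$. Put $i_{h+1}=n+1$, $b_j=a_1+\cdots+a_j$ and $e_j=i_{j+1}-i_j-1$. Then
$$|P(u)|\ge\sum_{j=1}^h\binom{b_j+e_j}{e_j}-h+1.$$
\end{Theorem}

\begin{proof}
Write $u=x_{p_1}\cdots x_{p_t}$ with $p_1\le\cdots\le p_t$. Choose an index $j$ and integers $0\le c_1\le\cdots\le c_{b_j}\le e_j$, not all zero. Put $c_l=0$ for $l>b_j$, and let
$$q_l=p_l+c_l,\qquad v=x_{q_1}\cdots x_{q_t}.$$
For $l<t$ with $l\ne b_j$ we have $q_{l+1}-q_l\ge p_{l+1}-p_l$. Moreover $q_{b_j}<i_{j+1}$, and $i_{j+1}$ equals $q_{b_j+1}$ if $j<h$ and $n+1$ if $j=h$. Hence $q_1\le\cdots\le q_t\le n$, and $q_l=q_{l+1}$ forces $p_l=p_{l+1}$. The substitution $x_{q_l}\mapsto x_{p_l}$, with the other variables fixed, is therefore well defined. It shows that $v\in P(u)$.

The monomial $v$ differs from $u$. It determines the $q_l$, hence the $c_l$, and hence $j$, since the last non-zero $c_l$ is $c_{b_j}$. For each $j$ there are $\binom{b_j+e_j}{e_j}-1$ choices of the $c_l$. Summing over $j$ and adding $u$ itself gives the bound.
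\end{proof}

\section*{References}

\noindent [CGV] E.~Carlini, E.~Guardo and A.~Van Tuyl, Star configurations on generic hypersurfaces, arXiv:1204.0475.\par

\noindent [Ca1] G.~Caviglia, A theorem of Eakin and Sathaye and Green's hyperplane restriction theorem, arXiv:math/0510397.\par

\noindent [Ca2] G.~Caviglia, A hyperplane restriction theorem and applications to reductions of ideals, Proc. Amer. Math. Soc. Ser. B 9 (2022); arXiv:2104.11836.\par

\noindent [CY] K.~C.~Chung and T.~H.~Yao, On lattices admitting unique Lagrange interpolations, SIAM J. Numer. Anal. 14 (1977), 735--743.\par

\noindent [C] A.~Conca, Reduction numbers and initial ideals, Proc. Amer. Math. Soc. 131 (2003), 1015--1020.\par

\noindent [EaS] P.~Eakin and A.~Sathaye, Prestable ideals, J. Algebra 41 (1976), 439--454.\par

\noindent [GRV] K.~Goel, S.~Roy and J.~K.~Verma, Eakin-Sathaye type theorems for joint reductions and good filtrations of ideals, arXiv:1806.07518.\par

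\noindent [G] M.~Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in: Algebraic Curves and Projective Geometry, Lecture Notes in Math. 1389, Springer, 1989, 76--86.\par

\noindent [HT] L.~T.~Hoa and N.~V.~Trung, Borel-fixed ideals and reduction number, J. Algebra 270 (2003), 335--346; arXiv:math/0311300 (whose numbering we follow).\par

\noindent [HS] C.~Huneke and I.~Swanson, Integral Closure of Ideals, Rings, and Modules, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.\par

\noindent [L] L.~Lov\'asz, Flats in matroids and geometric graphs, in: Combinatorial Surveys, Academic Press, 1977, 45--86.\par

\noindent [O1] L.~O'Carroll, On two theorems concerning reductions in local rings, J. Math. Kyoto Univ. 27 (1987), 61--67.\par

\noindent [O2] L.~O'Carroll, Around the Eakin-Sathaye theorem, J. Algebra 291 (2005), 259--268.\par

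\end{document}
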